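\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{clm}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathbf C}
\newcommand{\eq}[1]{\stackrel{#1}{\equiv}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\title[Relative Maltsev definability: a short proof]
{A short proof of the relative Maltsev definability of ten commutator properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kearnes proved that, for varieties with a Taylor term, each of ten
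commutator properties is equivalent either to the existence of a
difference term or to congruence modularity. We give a short proof
of these equivalences from the definitions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A property of varieties is \emph{Maltsev definable relative to} a
Maltsev condition $\Gamma$ if, among the varieties that satisfy
$\Gamma$, it is equivalent to a Maltsev condition. Kearnes
\cite{kearnes} introduced this notion and took $\Gamma$ to be the
existence of a Taylor term. He considered the ten properties below.
Here $\C(x,y;z)$ is the centralizer relation and $[x,y]$ is the
commutator (Definition~\ref{centralizer}). A variety has one of these
properties if it holds for all congruences of all its members.

\begin{itemize}
\item \emph{Commutativity}: $[x,y]=[y,x]$.
\item \emph{Existence of right annihilators}: for each $x$, some $y$
is largest subject to $[x,y]=0$.
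\item \emph{Right semidistributivity}: if $[x,y]=[x,y']$, then
$[x,y+y']=[x,y]$.
\item \emph{Weak stability}: if $\C(x,y;z)$ and
$z\leq z'\leq x\cap y$, then $\C(x,y;z')$.
\item \emph{Left distributivity}: $[x+y,z]=[x,z]+[y,z]$.
\item \emph{Right distributivity}: $[x,y+z]=[x,y]+[x,z]$.
\item \emph{Symmetry}: $\C(x,y;z)$ if and only if $\C(y,x;z)$.
\item \emph{Existence of relative right annihilators}: for each $x$
and $z$, some $y$ is largest subject to $\C(x,y;z)$.
\item \emph{Determination by the commutator}: $\C(x,y;z)$ if and only
if $[x,y]\leq z$.
\item \emph{Stability}: if $\C(x,y;z)$ and $z\leq z'$, then
$\C(x,y;z')$.
\end{itemize}

His main result \cite[Theorems~4.29, 4.32, 4.33, 4.43, 4.44]{kearnes}
says that, for a variety with a Taylor term, each of the first four
properties is equivalent to the existence of a difference term, and
each of the last six is equivalent to congruence modularity. Both of
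these are Maltsev conditions; see \cite[Section~4]{ksw} and \cite{day}.
We reprove all ten equivalences in Theorems~\ref{main1}
and~\ref{main2}.

The proof in \cite{kearnes} reaches a difference term in two stages.
The first produces a weak difference term. The second improves it to a
difference term, using the characterization in
\cite[Theorem~3.3]{diff}, the solvability theory of
\cite[Chapter~6]{shape}, and a construction of ``better pentagons''.
Right semidistributivity requires, in addition, an infinite
``herringbone'' of congruences.

Our main observation is that the second stage can be dropped. Let
$\m F$ be the free algebra on $x,y$, and let $\m B$ be the quotient of
$\m F$ in which the congruence generated by $(x,y)$ is made abelian.
Kearnes obtains a weak difference term by working in
$\m B\times\m B$. One of the two equations of a difference term must
hold in $\m B$ and the other in $\m F$, so we work in
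$\m B\times\m F$. This leads directly to the pentagon that is needed
(Theorem~\ref{pentagon}). We also replace the herringbone by one
maximal congruence, and derive everything that we need about Taylor
terms from one short lemma (Lemma~\ref{taylor}).

The idea of the construction, and the term-condition calculations in
it, come from the proof of \cite[Theorem~4.5]{kearnes}. The lemmas
that accompany it are known or are variants of known results, and we
name their sources as we go. We prove all of them, so that
Theorems~\ref{main1} and~\ref{main2} depend on no outside result about
the commutator.

\section{A variety in which the ten properties fail}\label{example}

The following example from \cite[Section~2]{kearnes} is a small model
of our construction. Let $\m A$ be the product of the multiplicative
semigroups $\{1,-1\}$ and $\{0,1\}$. The variety it generates has the
Taylor term $xyz$. Let $\beta$, $\theta$, $\delta$ be the kernels of
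the maps that send $(u,v)$ to $u$, $v$, $uv$, respectively. They
generate the lattice in Figure~\ref{fig}, with $\alpha=1$. Thus
$\delta$ collapses the $\theta$-class over $0$ but not the one
over~$1$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw (0,0)--(-1,1.5)--(0,3)--(1,2)--(1,1)--cycle;
\foreach \p in {(0,0),(-1,1.5),(0,3),(1,2),(1,1)} \fill \p circle (2pt);
\node[below] at (0,0) {$\beta\cap\theta$};
\node[left] at (-1,1.5) {$\beta$};
\node[above] at (0,3) {$\alpha$};
\node[right] at (1,2) {$\theta$};
\node[right] at (1,1) {$\delta$};
\end{tikzpicture}
\caption{\sc A pentagon.}\label{fig}
\end{figure}

In $\m A/\delta\cong\{0,1,-1\}$, the congruence $\theta/\delta$
identifies $1$ with $-1$. Changes of sign preserve an equality between
two products if they are made on both sides, so
$[\theta/\delta,1]=0$. But $0\cdot1=0\cdot(-1)$ and
$1\cdot1\neq1\cdot(-1)$, so $[1,\theta/\delta]\neq0$. The variety is
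neither modular nor has it a commutative commutator, so by
Theorems~\ref{main1} and~\ref{main2} all ten properties fail in it.
All ten hold in the variety of sets. As Kearnes observed, it follows
that none is Maltsev definable outright.

\section{Results that need no Taylor term}\label{facts}

We write $+$ and $\cap$ for the join and meet of congruences. By a
\emph{pentagon} we mean congruences $\alpha,\beta,\delta,\theta$ with
\[
\beta\cap\theta\leq\delta<\theta\leq\alpha=\beta+\delta ,
\]
always labeled in this way. A congruence lattice is modular exactly
when it has no pentagon. On a subalgebra of a product,
$\beta\times\gamma$ denotes the restriction of the product congruence.

\begin{df}\label{centralizer}
Let $\alpha,\beta,\delta$ be congruences of $\m A$. An
\emph{$\alpha,\beta$-matrix} is a matrix
\begin{equation}\label{matrix}
\mat pqrs=
\mat{t(\m a,\m u)}{t(\m a,\m v)}{t(\m b,\m u)}{t(\m b,\m v)},
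\end{equation}
where $t$ is a term, $(a_i,b_i)\in\alpha$ and $(u_j,v_j)\in\beta$ for
all $i,j$. The relation $\C(\alpha,\beta;\delta)$ holds if every such
matrix with $(p,q)\in\delta$ has $(r,s)\in\delta$. The least such
$\delta$ is $[\alpha,\beta]$. The congruence $\alpha$ is
\emph{abelian} if $[\alpha,\alpha]=0$.
\end{df}

The columns of an $\alpha,\beta$-matrix lie in $\alpha$ and its rows
lie in $\beta$. These matrices form a subalgebra of $\m A^4$ which
contains the constant matrices and is closed under exchanging the rows
or the columns. Their transposes are the $\beta,\alpha$-matrices. We
need the following standard facts (cf.\ \cite[Theorem~2.19]{shape}).

\begin{lm}\label{basic}\mbox{}
\begin{enumerate}
\item $\C(\alpha,\beta;\delta)$ remains true if $\alpha$ or $\beta$ is
decreased.
\item It is preserved by arbitrary joins in $\alpha$ and by arbitrary
meets in $\delta$.
\item It is equivalent to $\C(\alpha,\beta;\beta\cap\delta)$.
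\item It holds if $\beta\cap(\alpha+(\beta\cap\delta))\leq\delta$.
\item If $\varepsilon\leq\alpha\cap\beta\cap\delta$, it is equivalent
to $\C(\alpha/\varepsilon,\beta/\varepsilon;\delta/\varepsilon)$.
\end{enumerate}
\end{lm}

\begin{proof}
For joins, pass from $\m a$ to $\m b$ in \eqref{matrix} in finitely
many steps, each within one joinand. For (4), if $(p,q)\in\delta$,
then $(r,s)\in\beta\cap(\alpha+(\beta\cap\delta))$. The rest is
immediate.
\end{proof}

So the commutator exists, is monotone, and satisfies
$[\alpha,\beta]\leq\alpha\cap\beta$. We use these consequences, and
items (1) and (5), without comment. For example, factoring by
$[\beta,\alpha]$ shows that a variety has commutative commutator as
soon as it satisfies
\begin{equation}\label{zero}
[\beta,\alpha]=0\;\Longrightarrow\;[\alpha,\beta]=0.
\end{equation}

\begin{df}
A ternary term $t$ is \emph{right Maltsev} for a variety $\V$ if
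$\V\models t(x,x,y)\approx y$. It is a \emph{difference term} if, in
addition, $t(u,v,v)=u$ whenever $(u,v)$ lies in an abelian congruence
of a member of $\V$.
\end{df}

The next theorem is the main step of the article.

\begin{thm}\label{pentagon}
If a variety $\V$ has no difference term, then some member of $\V$ has
a pentagon for which $\C(\alpha,\theta;0)$ and
$\C(\theta,\alpha;\delta)$ hold.
\end{thm}

\begin{proof}
Let $\m F$ be free in $\V$ on $x,y$, let $\tau$ be the congruence
generated by $(x,y)$, and let $\m B=\m F/[\tau,\tau]$. Write $a,b$ for
the images of $x,y$ in $\m B$. They lie in one class $N$ of the
abelian congruence $\sigma=\tau/[\tau,\tau]$. For $u,v\in N$ define
\[
u\sim v\quad\Longleftrightarrow\quad
t(b,a,u)=v\ \text{ for some right Maltsev term $t$.}
\]

First, $a\not\sim b$. For suppose that $t$ is right Maltsev and
$t(b,a,a)=b$. Let $(u,v)$ lie in an abelian congruence $\rho$ of a
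member of $\V$, and let $\varphi$ be the homomorphism on $\m F$ with
$x\mapsto v$, $y\mapsto u$. It sends $\tau,\tau$-matrices to
$\rho,\rho$-matrices, so $\C(\tau,\tau;\ker\varphi)$ holds. Hence
$\varphi$ factors through $\m B$, and $t(u,v,v)=u$. This makes $t$ a
difference term, contrary to assumption.

\begin{clm}\label{sim}
The relation $\sim$ is an equivalence relation on $N$. If a
$\sigma,\sigma$-matrix $\left[\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right]$
has entries in $N$ and $p\sim q$, then $r\sim s$.
\end{clm}

\cproof
The third projection is right Maltsev, and if $t,t'$ are right Maltsev
then so are $t'(x,y,t(x,y,z))$ and $t(y,x,z)$. The first two of these
terms give reflexivity and transitivity. If $t$ witnesses $u\sim v$,
then $t(b,\underline a,u)=v=t(a,\underline a,v)$. Since $\sigma$ is
abelian, we may change the underlined entries to $b$. This gives
$u=t(a,b,v)$, so $t(y,x,z)$ witnesses $v\sim u$.

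If $t$ witnesses $p\sim q$, then
\[
t\left(\mat baba,\mat aaaa,\mat pqrs\right)=\mat qq{t(b,a,r)}s
\]
is a $\sigma,\sigma$-matrix with constant top row. Hence
$t(b,a,r)=s$.
\cqed

Let $\m A$ be the subalgebra of $\m B\times\m F$ generated by $(a,x)$,
$(b,x)$, $(a,y)$, $(b,y)$. It has the congruences
\[
\alpha'=\sigma\times1,\qquad\theta'=\sigma\times0,\qquad\beta=0\times1.
\]
In an $\alpha',\theta'$-matrix the first coordinates form a
$\sigma,\sigma$-matrix and the second coordinates are constant along
rows. So $\C(\alpha',\theta';0)$ holds.

The set $X=A\cap(N\times\{y\})$ is a $\theta'$-class. Transfer $\sim$
to $X$ by comparing first coordinates, and let $\delta$ consist of the
pairs $(p,q)\in\theta'$ such that
\[
f(p)\sim f(q)\ \text{ for every unary polynomial $f$ of $\m A$ with }
f(p)\in X.
\]
For $(p,q)\in\theta'$ we have $f(p)\in X$ exactly when $f(q)\in X$.
Thus $\delta$ is an equivalence relation. It is preserved by unary
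polynomials, so it is a congruence. Since $a\not\sim b$, it does not
relate $(a,y)$ to $(b,y)$.

\begin{clm}\label{delta}
$\C(\theta',\alpha';\delta)$ holds, and $(a,x)\eq\delta(b,x)$.
\end{clm}

\cproof
Take a $\theta',\alpha'$-matrix
$\left[\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right]$ with
$(p,q)\in\delta$. Its entries lie in one $\theta'$-class. If a unary
polynomial $f$ sends $r$ into $X$, it sends all four entries into $X$,
and the first coordinates of the images form a $\sigma,\sigma$-matrix.
As $f(p)\sim f(q)$, Claim~\ref{sim} gives $f(r)\sim f(s)$. Hence
$(r,s)\in\delta$.

For the second assertion, suppose that a unary polynomial $f$ sends
$(a,x)$ and $(b,x)$ to the elements $(u,y)$ and $(v,y)$ of $X$. Write
\[
f(z)=g\bigl(z,(a,x),(b,x),(a,y),(b,y)\bigr)
\]
with $g$ a term. The second coordinates give $g(x,x,x,y,y)=y$ in the
free algebra $\m F$, so $t(x,y,z):=g(x,y,y,z,z)$ is right Maltsev.
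Therefore
\[
g(\underline a,a,b,a,b)=u=g(\underline a,a,a,u,u).
\]
All the arguments lie in $N$, so we may change the underlined entries
to $b$. The result is $v=t(b,a,u)$, so $u\sim v$.
\cqed

Put $\alpha=\beta+\delta\leq\alpha'$ and $\theta=\theta'\cap\alpha$.
Then $\beta\cap\theta=0$ and $\delta\leq\theta$. The chain
\[
(a,y)\eq\beta(a,x)\eq\delta(b,x)\eq\beta(b,y)
\]
shows that $\theta$ relates $(a,y)$ to $(b,y)$, so $\delta<\theta$.
We have a pentagon, and it inherits both centralizer relations from
$\alpha'$ and $\theta'$.
\end{proof}

The next lemma is due to Kearnes \cite[Lemmas~2.2--2.4]{diff}. We use
the calculation from \cite[Theorem~4.24]{kearnes}.

\begin{lm}\label{difference}
A variety with a difference term has commutativity and weak stability.
\end{lm}

\begin{proof}
Suppose that $[\beta,\alpha]=0$ and $\delta\leq\alpha\cap\beta$. We
show that $\C(\alpha,\beta;\delta)$ holds. In an
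$\alpha,\beta$-matrix \eqref{matrix} with $(p,q)\in\delta$, the pair
$(r,s)$ lies in the abelian congruence $\alpha\cap\beta$. If $d$ is a
difference term, then
\[
d\left(\mat pqrs,\mat pprr,\mat rrrr\right)=\mat r{d(q,p,r)}rs
\]
is an $\alpha,\beta$-matrix with constant first column. Since
$[\beta,\alpha]=0$, its second column is constant. So
$s=d(q,p,r)\eq\delta d(p,p,r)=r$, as required.

The case $\delta=0$ is \eqref{zero}, which gives commutativity. For
weak stability, suppose that $\C(\alpha,\beta;\varepsilon)$ holds and
$\varepsilon\leq\delta\leq\alpha\cap\beta$. After factoring by
$\varepsilon$ we have $[\beta,\alpha]=[\alpha,\beta]=0$, and the first
paragraph applies.
\end{proof}

Let $\m A(\alpha)$ be the subalgebra of $\m A^2$ with universe
$\alpha$, and let $\eta_1,\eta_2$ be its projection kernels. The
relation ``$(p,r)$ and $(q,s)$ are the columns of an
$\alpha,\beta$-matrix'' is reflexive, symmetric and compatible on
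$\m A(\alpha)$. Its transitive closure is the usual congruence
$\Delta_{\alpha,\beta}$. It lies below $\beta\times\beta$, and it
relates $(u,u)$ to $(v,v)$ whenever $(u,v)\in\beta$. Transposing
matrices shows that
\begin{equation}\label{diagonal}
\text{if $[\beta,\alpha]=0$, the diagonal is a union of
$\Delta_{\alpha,\beta}$-classes.}
\end{equation}
The following lemma and its proof are from
\cite[Theorem~3.14(1)]{kearnes}.

\begin{lm}\label{left}
A variety with left distributive commutator has commutative
commutator.
\end{lm}

\begin{proof}
We verify \eqref{zero}. Let $[\beta,\alpha]=0$ and
$\Delta=\Delta_{\alpha,\beta}$. By \eqref{diagonal}, each diagonal
element of $\m A(\alpha)$ is a singleton class of $\eta_1\cap\Delta$
and of $\eta_2\cap\Delta$, hence also of
\[
[\eta_1,\Delta]+[\eta_2,\Delta]=[\eta_1+\eta_2,\Delta].
\]
The embedding $u\mapsto(u,u)$ sends $\alpha$ into $\eta_1+\eta_2$ and
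$\beta$ into $\Delta$. If an $\alpha,\beta$-matrix has $p=q$, its
image therefore shows that $[\eta_1+\eta_2,\Delta]$ relates $(r,r)$ to
$(s,s)$. So $r=s$.
\end{proof}

\section{Main results}\label{main}

A \emph{Taylor term} for $\V$ is a term $T(x_1,\dots,x_n)$ such that
$\V\models T(x,\dots,x)\approx x$ and, for each $i$, $\V$ satisfies an
identity $T(\m w)\approx T(\m z)$ in which $\m w,\m z$ are tuples of
variables with $w_i\neq z_i$. In Lemmas~\ref{taylor}--\ref{disjoint}
all algebras belong to a variety with such a term. The first lemma,
which isolates an argument from \cite[Lemma~4.4]{ks} and
\cite[Theorem~4.30]{kearnes}, is the only place where these identities
are used.

\begin{lm}\label{taylor}
Suppose that $\C(\alpha,\theta;\delta)$ holds, that $a,b,c$ lie in one
$\alpha$-class, and that $(a,b)\in\theta$. Suppose also that
\[
t(a,\m u)=t(c,\m v)\;\Longrightarrow\;t(b,\m u)\eq\delta t(c,\m v)
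\]
for all terms $t$ and all tuples $\m u,\m v$ with entries in
$\{a,c\}$. Then $(a,b)\in\delta$.
\end{lm}

\begin{proof}
Let $T_i$ be $T$ with its $i$-th variable listed first. In the $i$-th
identity, substitute $a$ for $w_i$ and $c$ for every other variable.
This gives an equality $T_i(a,\m u)=T_i(c,\m v)$, so by hypothesis
$T_i(a,\m u)\eq\delta T_i(b,\m u)$. By $\C(\alpha,\theta;\delta)$, we
may replace $\m u$ here by any tuple with entries in $\{a,b\}$. As
this holds for each $i$,
\[
a=T(a,a,\dots,a)\eq\delta T(b,a,\dots,a)\eq\delta\cdots
\eq\delta T(b,b,\dots,b)=b.\qedhere
\]
\end{proof}

We draw two consequences. The first is a form of a theorem of Kearnes
and Kiss \cite[Theorem~4.16(2)(i)]{shape}. The second is a local form
of part of \cite[Theorem~4.30]{kearnes}.

\begin{lm}\label{nopentagon}
No pentagon satisfies $\C(\alpha,\theta;\delta)$.
\end{lm}

\begin{proof}
Suppose that one does. Let $R_0=\beta$ and
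$R_{k+1}=\beta\circ\delta\circ R_k$. These relations are compatible,
they contain $\beta$, and their union is $\alpha$. We show by
induction that $\theta\cap R_k\subseteq\delta$, which contradicts
$\delta<\theta\leq\alpha$. The case $k=0$ is
$\beta\cap\theta\leq\delta$.

Let $(a,b)\in\theta\cap R_{k+1}$, say
$a\mathrel\beta c\mathrel\delta e\mathrel{R_k}b$. If
$t(a,\m u)=t(c,\m v)$, where $\m u,\m v$ have entries in $\{a,c\}$,
then
\[
t(b,\m u)\mathrel\theta t(a,\m u)=t(c,\m v)\mathrel\delta
t(e,\m v)\mathrel{R_k}t(b,\m u).
\]
The last two elements are thus related by
$\theta\cap R_k\subseteq\delta$. So $t(b,\m u)\eq\delta t(c,\m v)$,
and Lemma~\ref{taylor} gives $(a,b)\in\delta$.
\end{proof}

\begin{lm}\label{disjoint}
Suppose that $[\beta,\alpha]=0=[\gamma,\beta]$. If
$\Delta_{\alpha,\beta}$ relates $(c,a)$ to $(c,b)$, and $a,b,c$ lie in
one $\gamma$-class, then $a=b$.
\end{lm}

\begin{proof}
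Note that $(a,b)\in\beta$. Suppose that $t(a,\m u)=t(c,\m v)$, where
$\m u,\m v$ have entries in $\{a,c\}$. The polynomial
$z\mapsto t(z,(v_1,u_1),(v_2,u_2),\dots)$ of $\m A(\alpha)$ sends
$(c,a)$ into the diagonal. By \eqref{diagonal} it sends $(c,b)$ there
too, so $t(b,\m u)=t(c,\m v)$. Now apply Lemma~\ref{taylor} to
$\C(\gamma,\beta;0)$.
\end{proof}

We can now prove the first group of equivalences.

\begin{thm}\label{main1}
For a variety $\V$ with a Taylor term, the following are equivalent.
\begin{enumerate}
\item $\V$ has a difference term.
\item The commutator is commutative.
\item The commutator is commutative on comparable pairs of congruences.
\item Right annihilators exist.
\item The commutator is right semidistributive.
\item The centralizer relation is weakly stable.
\item If $\theta\leq\alpha$ and $[\theta,\alpha]=0$, then
$[\alpha,\theta]=0$.
\end{enumerate}
\end{thm}

\begin{proof}
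By Lemma~\ref{difference}, (1) implies (2) and (6). The implications
$(2)\Rightarrow(3)\Rightarrow(7)$ are trivial.

[$(6)\Rightarrow(1)$ and $(7)\Rightarrow(1)$]
If (1) fails, take the pentagon of Theorem~\ref{pentagon}. Applying
(6) to $\C(\alpha,\theta;0)$ yields $\C(\alpha,\theta;\delta)$. So
does applying (7), modulo $\delta$, to $\C(\theta,\alpha;\delta)$.
Either way we contradict Lemma~\ref{nopentagon}.

[$(2)\Rightarrow(4)\Rightarrow(5)$]
By Lemma~\ref{basic}(2) there is always a largest $y$ with $[y,x]=0$,
so (2) implies (4). Assume (4), and let
$[\alpha,\beta]=[\alpha,\gamma]=\varepsilon$. Modulo $\varepsilon$,
both $\beta$ and $\gamma$ lie below the right annihilator of $\alpha$.
So $\C(\alpha,\beta+\gamma;\varepsilon)$ holds, and
$[\alpha,\beta+\gamma]=\varepsilon$.

[$(5)\Rightarrow(7)$]
Let $\theta\leq\alpha$ and $[\theta,\alpha]=0$ in $\m A$. Take an
$\alpha,\theta$-matrix \eqref{matrix} with $p=q$. We must show that
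$r=s$. As in \cite[Theorem~4.33]{kearnes}, consider the congruences
\[
\Delta=\Delta_{\alpha,\theta},\qquad\Gamma=\theta\times0,\qquad
\Theta=\theta\times\theta
\]
of $\m A(\alpha)$, and the $\Theta$-class $U$ containing $(r,r)$ and
$(r,s)$. Both $\eta_1\cap\Gamma$ and $\eta_1\cap\Delta$ restrict to
equality on $U$. This is clear for the first, and for the second it is
Lemma~\ref{disjoint} with $\beta=\gamma=\theta$.

Because $U$ is a $\Theta$-class, restriction to $U$ preserves
arbitrary joins of congruences below $\Theta$. So there is a largest
congruence $\mu\leq\eta_1\cap\Theta$ that restricts to equality on
$U$. For $\Psi\in\{\Delta,\Gamma\}$ we have $(\Psi+\mu)|_U=\Psi|_U$.
Hence $\eta_1\cap(\Psi+\mu)$ restricts to equality on $U$, and the
maximality of $\mu$ gives
\[
\eta_1\cap(\Delta+\mu)=\mu=\eta_1\cap(\Gamma+\mu).
\]
Right semidistributivity in $\m A(\alpha)/\mu$ now yields
$\C(\eta_1,\Delta+\Gamma+\mu;\mu)$.

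In the notation of \eqref{matrix}, we have
$(b_i,a_i)\eq{\eta_1}(b_i,b_i)$ and
$(u_j,u_j)\eq\Delta(v_j,v_j)\eq\Gamma(u_j,v_j)$. Therefore
\[
\mat{t((\m b,\m a),(\m u,\m u))}{t((\m b,\m a),(\m u,\m v))}
{t((\m b,\m b),(\m u,\m u))}{t((\m b,\m b),(\m u,\m v))}
=\mat{(r,p)}{(r,q)}{(r,r)}{(r,s)}
\]
is an $\eta_1,(\Delta+\Gamma)$-matrix. Its top row is constant, so its
bottom row lies in $\mu|_U$. Thus $r=s$.
\end{proof}

Theorem~4.29 of \cite{kearnes} also records the known fact that a
difference term implies a Taylor term. Indeed, the varieties with a
difference term are defined by a nontrivial idempotent Maltsev
condition \cite[Theorem~4.8 and the remarks following it]{ks}, and any
variety satisfying such a condition has a Taylor term
\cite[Corollaries~5.2 and~5.3]{taylor}. With this fact, which we did
not need above, we get the theorem in its original form.

\begin{cor}\label{original}
A variety has a difference term if and only if it has a Taylor term
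and its commutator is commutative, or merely commutative on comparable
pairs of congruences. \qed
\end{cor}

We turn to the second group. That modular varieties have all the
listed properties is classical
\cite[Propositions~4.2 and~4.3]{fm}, as is the fact that they have
difference terms \cite{gumm}. We include this direction since it now
takes only a few lines. The passage from a difference term and left
distributivity to modularity is due to Lipparini
\cite[Theorem~3.2(i)]{lipparini}.

\begin{thm}\label{main2}
For a variety $\V$ with a Taylor term, the following are equivalent.
\begin{enumerate}
\item $\V$ is congruence modular.
\item The commutator is left distributive.
\item The commutator is right distributive.
\item The centralizer relation is symmetric.
\item Relative right annihilators exist.
\item The centralizer relation is determined by the commutator.
\item The centralizer relation is stable.
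\end{enumerate}
\end{thm}

\begin{proof}
Items (6) and (7) are equivalent by the definition of the commutator.
We have $(2)\Rightarrow(3)$ by Lemma~\ref{left}, and
$(4)\Rightarrow(5)$ by Lemma~\ref{basic}(2).

[$(6)\Rightarrow(2)$ and $(6)\Rightarrow(4)$]
Item (6) and Lemma~\ref{basic}(2) give
$\C(\alpha+\beta,\gamma;[\alpha,\gamma]+[\beta,\gamma])$. With
monotonicity this proves (2). By Lemma~\ref{left} the commutator is
then commutative, so (6) also gives (4).

[$(3)\Rightarrow(1)$ and $(5)\Rightarrow(1)$]
Item (3) implies right semidistributivity, and (5) implies that right
annihilators exist. In either case Theorem~\ref{main1} gives
commutativity and weak stability. Suppose that there is a pentagon.
Under (3) we have
\[
[\theta,\alpha]=[\theta,\beta]+[\theta,\delta]\leq\delta
\leq\theta\cap\alpha,
\]
so $\C(\theta,\alpha;\delta)$ holds by weak stability. Under (5) the
same relation follows from $\C(\theta,\beta;\delta)$ and
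$\C(\theta,\delta;\delta)$, which hold by Lemma~\ref{basic}(4).
Commutativity modulo $\delta$ turns it into
$\C(\alpha,\theta;\delta)$, contrary to Lemma~\ref{nopentagon}.

[$(1)\Rightarrow(6)$]
There are no pentagons, so $\V$ has a difference term by
Theorem~\ref{pentagon}, and its commutator is commutative. Given
$[\alpha,\beta]\leq\delta$, we must prove $\C(\alpha,\beta;\delta)$.
By Lemma~\ref{basic}(3) we may assume that $\delta\leq\beta$, and
after factoring by $[\alpha,\beta]$ we may assume that
$[\alpha,\beta]=[\beta,\alpha]=0$. Lemma~\ref{disjoint}, with
$\gamma=\alpha$, gives $\eta_1\cap\Delta_{\alpha,\beta}=0$. Since
$\Delta_{\alpha,\delta}\leq\Delta_{\alpha,\beta}$, the modular law
gives
\[
\Delta_{\alpha,\beta}\cap(\eta_1+\Delta_{\alpha,\delta})
=\Delta_{\alpha,\delta}\leq\delta\times\delta .
\]
If an $\alpha,\beta$-matrix has $(p,q)\in\delta$, its columns are
related by the left-hand side, because
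$(p,r)\mathrel{\eta_1}(p,p)\mathrel{\Delta_{\alpha,\delta}}(q,q)
\mathrel{\eta_1}(q,s)$. Hence $(r,s)\in\delta$.
\end{proof}

\section{Outro}

\subsection{A forbidden pentagon}
The converse of Theorem~\ref{pentagon} is true. A variety with a
difference term has a Taylor term and commutative commutator, by
Corollary~\ref{original}, so Lemma~\ref{nopentagon} excludes every
pentagon with $\C(\theta,\alpha;\delta)$. Thus an arbitrary variety
has a difference term if and only if it has no pentagon with
$[\alpha,\theta]=0$ and $\C(\theta,\alpha;\delta)$. This parallels
\cite[Theorem~4.5]{kearnes}, where weak difference terms are
characterized by forbidding the pentagons with $\beta\cap\theta=0$,
$[\alpha,\alpha]=0$ and $\C(\theta,\alpha;\delta)$.

\subsection{A problem of Lipparini}
Problem~1.7(c) of \cite{lipparini} asks whether right distributivity
of the commutator implies left distributivity. Our argument, like that
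of \cite{kearnes}, answers this only for varieties with a Taylor term.

\end{document}
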